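\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\underline{1}}
\newcommand{\nrm}[1]{\lVert#1\rVert}
\setlist[enumerate]{itemsep=4pt,topsep=4pt,label=\rm(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

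\title[Non-symmetric Jack polynomials as the rank tends to infinity]{Limits of non-symmetric Jack polynomials and Cherednik kernels as the rank tends to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C52; Secondary 33C67, 05E05}
\keywords{Non-symmetric Jack polynomials, Cherednik kernel, Vershik--Kerov sequences, root systems}

\begin{document}

\begin{abstract}
We determine all sequences of normalized non-symmetric Jack polynomials which converge as the number of variables tends to infinity, and we compute their limits. This is the non-symmetric counterpart of a theorem of Okounkov and Olshanski, which in turn extends the Vershik--Kerov theorem for the characters of the unitary groups. The active variables may be placed at arbitrary positions. The limits are still products of functions of one variable, but the factors depend on the position, and the Vershik--Kerov conditions are no longer necessary. The proof rests on a recurrence in the position of a variable, which compares the Cherednik kernel with the hypergeometric function for complex spectral parameters. The same recurrence shows that the non-symmetric Heckman--Opdam polynomials of type $\mathrm{BC}_n$ are asymptotically equal to non-symmetric Jack polynomials in $2n$ variables.
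\end{abstract}

\maketitle

\section*{Introduction}
Vershik and Kerov \cite{VK82} obtained the extreme characters of the infinite unitary group as limits of normalized Schur functions in a growing number of variables. Okounkov and Olshanski \cite{OO98} extended this to Jack polynomials $P_\kappa$ with an arbitrary parameter $k>0$. They proved that the functions
$$\frac{P_{\kappa(n)}(z_1,\ldots,z_r,1,\ldots,1)}{P_{\kappa(n)}(1,\ldots,1)}$$
converge for all $r$ if and only if the rows, the columns and the size of the positive and negative parts of the signature $\kappa(n)\in\Z^n$, divided by $n$, have limits. The limit then has the form $\phi(z_1)\cdots\phi(z_r)$ with an explicit infinite product $\phi$. The case of the root system $\mathrm{BC}_n$ was settled in \cite{OO06}. Further results in this direction are due to Cuenca \cite{C18} for Jack polynomials, and to Assiotis and Najnudel \cite{AN21} and Brennecken and R\"osler \cite{BR25} for Bessel functions.

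All these theorems concern functions which are invariant under the Weyl group. Such functions are averages of the non-symmetric eigenfunctions of Cherednik operators introduced by Opdam \cite{O95}, and one may ask for the limits of the latter. To our knowledge this question has been open in all types. The stable limits in \cite{IW24} are of a different kind, since there the additional variables are put equal to $0$ and the index is kept fixed. The symmetric theory gives no direct answer: an average does not control a single term, and a non-symmetric function depends on the positions at which the active variables are inserted.

In this paper we answer the question for the polynomials of types $\mathrm A$ and $\mathrm{BC}$. Let $\cE_\eta$ be the non-symmetric Jack polynomial with index $\eta\in\Z^n$, normalized by $\cE_\eta(1,\ldots,1)=1$, and let $\overline\eta$ be its vector of eigenvalues. Insert $z_1,\ldots,z_r$ at the positions $i_1,\ldots,i_r$ and put the other variables equal to $1$. Both $\eta$ and the positions may depend on $n$. We prove in Theorem \ref{Main} that the resulting functions converge uniformly on the torus $\T^r$ if and only if $\sum_j|\eta_j|=O(n)$ and the numbers
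$$c_m(\overline\eta;i)=k\sum_{j=1}^n\Big(a_j^m-\big(\tfrac{1-j}{n}\big)^m\Big)+a_i^m+\frac mn\sum_{j<i}a_j^{m-1},\qquad a_j=\frac{\overline\eta_j}{kn},$$
converge for all $m\ge1$ and $i=i_1,\ldots,i_r$. The limits are computed in Proposition \ref{Explicit}. For the positions $1,\ldots,r$ they are the functions
$$\prod_{s=1}^r\frac{\phi(z_s)}{1-\mathsf a_s(z_s-1)},$$
where $\phi$ is a function of Okounkov and Olshanski and the possible values of $\mathsf a_s$ are read off from the parameters of $\phi$. For positions of order $n$, the column parameters of $\phi$ are in addition replaced by an interlacing sequence. In contrast to the symmetric case, the polynomials may converge although their symmetrizations do not; Corollary \ref{Fixed} describes when this can happen.

These results follow from an estimate for the Cherednik kernel $\cG$ and the hypergeometric function $\cF$. For complex spectral parameters $\lambda$ with $a_j=\lambda_j/(kn)$ bounded, and with $u_s=z_s-1$, it takes the form
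$$\cG(\lambda,z)\approx\cF(\lambda,z)\prod_{s=1}^r\frac1{1-a_{i_s}u_s}\exp\Big(\frac1n\sum_{j<i_s}\frac{u_s}{1-a_ju_s}\Big)$$
near $z=(1,\ldots,1)$, with a relative error of order $1/n$. To prove it, we read the eigenvalue equation of the $i$-th Cherednik operator as a first order recurrence in $i$. Applying Dunkl operators to functions with few active variables is a known device in symmetric problems, see for instance \cite{BCG22}. From the symmetric theory we use the binomial formula of \cite{OO97}, the limit theorems of \cite{OO98,OO06} and a fourth moment argument from \cite{OO98}. For general complex spectral parameters our results are local, and they assume that the $a_j$ are bounded. For the polynomials no such assumption is made.

Section 1 collects the facts on the Cherednik kernel which we need. The recurrence is solved in Section 2, and Section 3 contains the consequences for complex spectral parameters. The limits of the non-symmetric Jack polynomials are classified in Section 4. In Section 5 we reduce the case of $\mathrm{BC}_n$ to that of $\mathrm A_{2n-1}$.

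\section{The Cherednik kernel of type $\mathrm A$}
Throughout, $k>0$ is fixed and $\one=(1,\ldots,1)$. Let $s_{ij}$ be the operator which exchanges the variables $z_i$ and $z_j$. The Cherednik operators of type $\mathrm A_{n-1}$ are
\begin{equation}\label{Y}
Y_i=z_i\partial_i+k\sum_{j<i}\frac{z_i}{z_i-z_j}(1-s_{ij})+k\sum_{j>i}\frac{z_j}{z_i-z_j}(1-s_{ij})-k(i-1),\qquad 1\le i\le n.
\end{equation}
For every $\lambda\in\C^n$ there is a unique holomorphic germ $\cG(\lambda,\cdot)$ at $\one$ with
$$Y_i\,\cG(\lambda,\cdot)=\lambda_i\,\cG(\lambda,\cdot)\quad(1\le i\le n),\qquad \cG(\lambda,\one)=1,$$
see \cite[Theorem 3.15]{O95} and \cite{BR23}. It is Opdam's kernel for the positive roots $e_j-e_i$, $i<j$, with spectral parameter $\lambda+\frac k2(n-1)\one$ and argument $\log z$. The hypergeometric function $\cF(\lambda,\cdot)$ is the average of $\cG(\lambda,\cdot)$ over all permutations of the variables.

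For $\eta\in\Z^n$ put $|\eta|=\sum_j|\eta_j|$ and
\begin{equation}\label{bar}
\overline\eta_i=\eta_i-k\#\{j<i\mid\eta_j\ge\eta_i\}-k\#\{j>i\mid\eta_j>\eta_i\}.
\end{equation}
Then $\cE_\eta=\cG(\overline\eta,\cdot)$ is the normalized non-symmetric Jack polynomial. It is a Laurent polynomial with non-negative coefficients by Knop and Sahi \cite{KS97}. Its symmetrization is $\cP_\eta=\cF(\overline\eta,\cdot)=P_\kappa/P_\kappa(\one)$, where $\kappa$ is the decreasing rearrangement of $\eta$ and $P_\kappa$ is the symmetric Jack polynomial of index $1/k$.

\begin{definition}
Let $\Omega$ be the set of tuples $I=(i_1,\ldots,i_r)$ of distinct elements of $\{1,\ldots,n\}$. For a function $f$ of $n$ variables and $I\in\Omega$, let $f_I(z_1,\ldots,z_r)$ be the function obtained by inserting $z_s$ at position $i_s$ and $1$ at all other positions. For symmetric $f$ we write $f_r$ instead of $f_I$. We always put $u_s=z_s-1$, and Taylor series are taken in the variables $u_s$ at $0$.
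\end{definition}

With this notation, and suppressing $\lambda$, we have
\begin{equation}\label{Average}
\cF_r=\frac1{\#\Omega}\sum_{I\in\Omega}\cG_I .
\end{equation}

\begin{lemma}\label{Crude}
\
\begin{enumerate}
\item The Taylor coefficients of $\cG(\lambda,\cdot)$ are polynomials in $\lambda$.
\item Assume that $|\lambda_j|\le Akn$ for all $j$. Let $M_d$ be the maximum over $I\in\Omega$ of the sum of the absolute values of the Taylor coefficients of degree $d$ of $\cG_I$. Then $M_d\le2^{Cn+d}$, where $C$ depends only on $k,r,A$.
\end{enumerate}
\end{lemma}

\begin{proof}
From \eqref{Y} we obtain
$$\sum_iu_iY_i=\sum_iu_iz_i\partial_i+k\sum_{j<i}z_i(1-s_{ij})-k\sum_i(i-1)u_i .$$
Hence the homogeneous parts $\cG^{(d)}$ of the Taylor series satisfy
$$\Big(d+k\sum_{j<i}(1-s_{ij})\Big)\cG^{(d)}=\sum_iu_i\Big(\lambda_i+k(i-1)-u_i\partial_i-k\sum_{j<i}(1-s_{ij})\Big)\cG^{(d-1)}.$$
For $d\ge1$ the operator on the left is positive definite, which proves (i). For (ii), note that $(s_{ij}\cG)_I=\cG_J$ with some $J\in\Omega$. Restrict the identity to a tuple $I$ at which $M_d$ is attained. On the right only the $r$ indices $i\in I$ remain, so that the triangle inequality gives $dM_d\le(d-1+Cn)M_{d-1}$. Thus $\sum_dM_d2^{-d}\le(1-\frac12)^{-Cn}$.
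\end{proof}

For $\lambda\in\C^n$ and $m\ge1$ we define
\begin{equation}\label{cm}
a_j=\frac{\lambda_j}{kn},\qquad c_m=c_m(\lambda)=k\sum_{j=1}^n\Big(a_j^m-\big(\tfrac{1-j}n\big)^m\Big).
\end{equation}
The following is a consequence of the binomial formula of Okounkov and Olshanski, which is used in the same way in \cite{OO98}.

\begin{proposition}\label{Binomial}
Assign the weight $l$ to $c_l$. Each Taylor coefficient of degree $m$ of $\cF_r(\lambda,\cdot)$ is a polynomial of weight at most $m$ in $c_1,\ldots,c_m$. The coefficients of this polynomial differ by $O(1/n)$ from those of the corresponding Taylor coefficient of
$$\prod_{s=1}^r\exp\Big(\sum_{l\ge1}\frac{c_l}{l}u_s^l\Big).$$
In particular, along a sequence $\lambda(n)\in\C^n$ every Taylor coefficient of $\cF_r$ is bounded if and only if every $c_m$ is bounded.
\end{proposition}

\begin{proof}
For a partition $\kappa$, the binomial formula \cite{OO97} states that
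$$\cP_\kappa(\one+u)=\sum_\mu\frac{P_\mu^*(\kappa)\,Q_\mu(u)}{(kn)_\mu}.$$
Here $Q_\mu$ is the dual Jack polynomial and $(kn)_\mu=(kn)^{|\mu|}(1+O(1/n))$ is the generalized Pochhammer symbol. The shifted Jack function $P_\mu^*$ is a polynomial, independent of $n$ and of weight $|\mu|$, in the shifted power sums $k^{-1}(kn)^lc_l(\overline\kappa)$. Its part of top weight is the expression of $P_\mu$ in the power sums $p_l$. The vectors $\overline\kappa$ are Zariski dense in $\C^n$, so by Lemma \ref{Crude} (i) the formula holds for all $\lambda$. The first claim now follows from the Cauchy identity \cite[Chapter VI]{M95}
$$\sum_\mu P_\mu(y)Q_\mu(u)=\exp\Big(k\sum_{l\ge1}\frac{p_l(y)p_l(u)}l\Big).$$
The coefficient of $u_1^m$ is $(\frac1m+O(1/n))c_m$ plus a polynomial in $c_1,\ldots,c_{m-1}$ with bounded coefficients. This gives the last claim by induction on $m$.
\end{proof}

\section{A recurrence in the position of a variable}
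Fix $r\ge1$, $d\ge0$ and $0<\varrho\le1$. Let $\cA$ be the algebra of power series in $u_1,\ldots,u_r$ modulo terms of degree greater than $d$, with the submultiplicative norm
$$\Big\lVert\sum_\nu f_\nu u^\nu\Big\rVert=\sum_{|\nu|\le d}|f_\nu|\varrho^{|\nu|}.$$
For numbers $a_1,\ldots,a_N$ with $\varrho|a_j|\le\frac12$ we put
\begin{equation}\label{R}
R_i(u)=\frac1{1-a_iu}\exp\Big(\frac1N\sum_{j<i}\frac{u}{1-a_ju}\Big),\qquad1\le i\le N.
\end{equation}
The norms of $R_i(u_s)$ and of its inverse are at most $2e^2$. Except in Section 5, we will have $N=n$.

\begin{lemma}\label{Chain}
Let $u$ be one of the variables $u_s$ and $z=1+u$. Let $h_1,\ldots,h_N\in\cA$ satisfy $\nrm{h_j}\le M$, and put
$$S_i=\frac1N\Big(z\sum_{j<i}h_j+\sum_{j\ge i}h_j\Big).$$
Assume that $\nrm{(1-a_iu)h_i-S_i}\le\varepsilon M$ for all $i$ outside a set $Z$. Then for $i\notin Z$
$$\nrm{h_i-R_i(u)S_1}\le C\Big(\varepsilon+\frac{1+\#Z}N\Big)M$$
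with an absolute constant $C$.
\end{lemma}

\begin{proof}
Put $v_j=u/(1-a_ju)$, so that $\nrm{v_j}\le2$. Since $S_{j+1}-S_j=uh_j/N$ and $\nrm{S_j}\le2M$, we have
$$S_{j+1}=\Big(1+\frac{v_j}N\Big)S_j+e_j,$$
where $\nrm{e_j}\le2\varepsilon M/N$ for $j\notin Z$ and $\nrm{e_j}\le5M/N$ for $j\in Z$. Any product of distinct factors $1+v_j/N$ has norm at most $e^2$. Therefore
$$\Big\lVert S_i-S_1\prod_{j<i}\Big(1+\frac{v_j}N\Big)\Big\rVert\le e^2\Big(2\varepsilon+\frac{5\#Z}N\Big)M.$$
The product differs from $\exp(\frac1N\sum_{j<i}v_j)$ by $O(1/N)$. Finally, $\nrm{h_i-(1-a_iu)^{-1}S_i}\le2\varepsilon M$ for $i\notin Z$.
\end{proof}

\begin{theorem}\label{Comparison}
There are constants $C,\delta>0$, depending only on $k$ and $r$, with the following property. If $\lambda\in\C^n$ satisfies $\varrho|a_j|\le\frac12$ for all $j$, and if $d+1\le\delta n$, then for all $I\in\Omega$
$$\Big\lVert\cG_I-\cF_r\prod_{s=1}^rR_{i_s}(u_s)\Big\rVert\le C\,\frac{d+1}n\,\nrm{\cF_r}.$$
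\end{theorem}

\begin{proof}
Put $M=\max_{I\in\Omega}\nrm{\cG_I}$ and $\varepsilon=(d+1)/n$. Implied constants depend only on $k$ and $r$. We proceed in three steps.
\begin{enumerate}
\item Fix $I$ and $s$, and write $i=i_s$. For $j\notin I$ let $I[j]$ be the tuple $I$ with $i_s$ replaced by $j$. Let $\sigma_{st}$ exchange $u_s$ and $u_t$. Restricted to $I$, the equation $Y_i\cG=\lambda_i\cG$ becomes
\begin{align*}
\lambda_i\cG_I&=z_s\partial_s\cG_I-k(i-1)\cG_I+\frac{kz_s}{u_s}\sum_{j<i,\,j\notin I}(\cG_I-\cG_{I[j]})+\frac k{u_s}\sum_{j>i,\,j\notin I}(\cG_I-\cG_{I[j]})\\
&\quad+k\sum_{t\ne s}\frac{w_t}{u_s-u_t}(1-\sigma_{st})\cG_I,
\end{align*}
where $w_t=z_s$ if $i_t<i$ and $w_t=z_t$ otherwise. We multiply by $u_s/(kn)$ and collect the multiples of $\cG_I$. This gives
\begin{equation}\label{Key}
(1-a_iu_s)\cG_I=\frac1n\Big(z_s\sum_{j<i,\,j\notin I}\cG_{I[j]}+\sum_{j>i,\,j\notin I}\cG_{I[j]}\Big)+\frac1nL\,\cG_I
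\end{equation}
with the operator
$$L=r+u_s\#\{t\mid i_t<i\}-\frac1ku_sz_s\partial_s-\sum_{t\ne s}\frac{u_sw_t}{u_s-u_t}(1-\sigma_{st}).$$
This operator does not lower degrees, so it acts on $\cA$. A divided difference of a monomial of degree at most $d$ is a signed sum of at most $d$ monomials. Hence the operator norm of $L$ is $O(d+1)$.

\item Keep the positions $i_t$ with $t\ne s$ fixed, and let $Z$ be the set of these positions. Put $h_j=0$ for $j\in Z$, and $h_j=\cG_{I[j]}$ otherwise, where $I[i_s]=I$. By \eqref{Key}, applied to each of the tuples $I[j]$, the hypothesis of Lemma \ref{Chain} holds with an error $O(\varepsilon M)$. Thus
$$\cG_I=R_{i_s}(u_s)\,\frac1n\sum_{j\notin Z}\cG_{I[j]}+O(\varepsilon M).$$

\item We apply (ii) with $s=r$, then to every resulting term with $s=r-1$, and so on. The outcome is
$$\cG_I=\prod_{s=1}^rR_{i_s}(u_s)\cdot\frac1{n^r}\sum_J\cG_J+O(\varepsilon M),$$
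where $J$ runs through the tuples in $\Omega$ with $j_s\notin\{i_1,\ldots,i_{s-1}\}$ for all $s$. There are at least $(n-r)^r$ such tuples. By \eqref{Average}, the normalized sum equals $\cF_r+O(M/n)$, and so
$$\cG_I=\cF_r\prod_{s=1}^rR_{i_s}(u_s)+O(\varepsilon M).$$
Taking the maximum over $I$ gives $M\le C'\nrm{\cF_r}+C'\varepsilon M$. If $\delta$ is small enough, then $M\le2C'\nrm{\cF_r}$, and the theorem follows.\qedhere
\end{enumerate}
\end{proof}

\section{Asymptotics of the Cherednik kernel}
From now on $r$ is fixed and $n$ tends to infinity through some infinite set of integers. The parameters $\lambda$, $\eta$ and $I$ depend on $n$, although we usually omit this from the notation. Put
\begin{equation}\label{cmi}
c_m(\lambda;i)=c_m(\lambda)+a_i^m+\frac mn\sum_{j<i}a_j^{m-1}.
\end{equation}
These numbers are chosen such that
\begin{equation}\label{Log}
R_i(u)\exp\Big(\sum_{m\ge1}\frac{c_m(\lambda)}mu^m\Big)=\exp\Big(\sum_{m\ge1}\frac{c_m(\lambda;i)}mu^m\Big).
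\end{equation}

\begin{theorem}\label{Taylor}
Assume that $\max_j|\lambda_j|=O(n)$. Then the following statements are equivalent:
\begin{enumerate}
\item Every Taylor coefficient of $\cG_I(\lambda,\cdot)$ converges.
\item The limits $c_{m,s}=\lim c_m(\lambda;i_s)$ exist for all $m\ge1$ and $1\le s\le r$.
\end{enumerate}
In this case the limiting Taylor series is
\begin{equation}\label{LimitSeries}
\prod_{s=1}^r\exp\Big(\sum_{m\ge1}\frac{c_{m,s}}mu_s^m\Big).
\end{equation}
\end{theorem}

\begin{proof}
Choose $\varrho$ with $\varrho|a_j|\le\frac12$ for all $j$ and $n$. Each of the two statements implies that every $c_m(\lambda)$ is bounded. For (ii) this is clear from \eqref{cmi}. For (i), Theorem \ref{Comparison} gives $\nrm{\cF_r}\le C\nrm{\cG_I}+O(1/n)\nrm{\cF_r}$ for each fixed $d$, and Proposition \ref{Binomial} applies. Once the $c_m(\lambda)$ are bounded, Theorem \ref{Comparison}, Proposition \ref{Binomial} and \eqref{Log} show that coefficientwise
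$$\cG_I=\prod_{s=1}^r\exp\Big(\sum_{m\ge1}\frac{c_m(\lambda;i_s)}mu_s^m\Big)+O(1/n).$$
This proves all claims.
\end{proof}

Since the constants in Theorem \ref{Comparison} do not depend on $d$, we also obtain an estimate for the functions themselves.

\begin{theorem}\label{Uniform}
Assume that $\max_j|\lambda_j|=O(n)$, and that the functions $\cF_r(\lambda,\cdot)$ are holomorphic and uniformly bounded on a fixed complex neighborhood of $\one$. Then there is a smaller neighborhood on which
$$\cG_I(\lambda,z)=\cF_r(\lambda,z)\prod_{s=1}^rR_{i_s}(z_s-1)+O(1/n)$$
uniformly in $z$ and in $I\in\Omega$.
\end{theorem}

\begin{proof}
For small $\varrho$ we have $\varrho|a_j|\le\frac12$, and by Cauchy's estimates $\nrm{\cF_r}$ is bounded uniformly in $n$ and $d$. Let $D_d$ be the sum of the absolute values of the coefficients of degree $d$ of $\cG_I-\cF_r\prod_sR_{i_s}$. Theorem \ref{Comparison} gives $D_d\le C(d+1)\varrho^{-d}/n$ for $d+1\le\delta n$. Lemma \ref{Crude} (ii) gives $D_d\le2^{Cn+d}+C\varrho^{-d}$ for all $d$. If $\varrho'$ is small enough, then the terms of $\sum_dD_d\varrho'^{\,d}$ with $d+1\le\delta n$ contribute $O(1/n)$, and the sum of the remaining terms is exponentially small.
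\end{proof}

\section{The limits of non-symmetric Jack polynomials}
We first recall the symmetric theorem. A sequence $\eta=\eta(n)\in\Z^n$ with decreasing rearrangements $\kappa$ is called a \emph{Vershik--Kerov sequence} if the finite limits
\begin{gather*}
\alpha_j^+=\lim\frac{\max(\kappa_j,0)}n,\qquad\alpha_j^-=\lim\frac{\max(-\kappa_{n+1-j},0)}n\qquad(j\ge1),\\
b_l=\lim\frac{\#\{j\mid\eta_j\ge l\}}n\quad(l\in\Z),\qquad\delta^\pm=\lim\frac1n\sum_j\max(\pm\eta_j,0)
\end{gather*}
exist. The usual column parameters are $\beta^+_j=b_j$ and $\beta_j^-=1-b_{1-j}$. Every sequence with $|\eta|=O(n)$ has a Vershik--Kerov subsequence. Put $\gamma^\pm=\delta^\pm-\sum_j(\alpha_j^\pm+\beta_j^\pm)\ge0$ and
\begin{align*}
H(z)&=e^{\gamma^+(z-1)+\gamma^-(z^{-1}-1)}\prod_{j\ge1}\Big(1-\frac{\alpha_j^+}k(z-1)\Big)^{-k}\Big(1-\frac{\alpha_j^-}k(z^{-1}-1)\Big)^{-k},\\
B_b(z)&=\prod_{l\ge1}\big(1+b_l(z-1)\big)\prod_{l\le0}\frac{1+b_l(z-1)}z .
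\end{align*}

\begin{theorem}[{\cite[Theorem 1.1]{OO98}}]\label{OO}
The functions $(\cP_\eta)_r$ converge uniformly on $\T^r$ for all $r$ if and only if $\eta$ is a Vershik--Kerov sequence. The limit is $\phi(z_1)\cdots\phi(z_r)$ with $\phi=HB_b$.
\end{theorem}

By the positivity of the coefficients, $(\cE_\eta)_I$ is the generating function of a probability measure on $\Z^r$. Its Taylor coefficients are the expectations of $\prod_s\binom{X_s}{\nu_s}$, so they determine the moments, and conversely. Uniform convergence on $\T^r$ is equivalent to weak convergence of these measures. The next lemma removes all growth assumptions.

\begin{lemma}\label{Tight}
If $(\cE_\eta)_{(i)}$ converges uniformly on $\T$ for some sequence of positions $i=i(n)$, then $|\eta|=O(n)$.
\end{lemma}

\begin{proof}
Put $f_j=(\cE_\eta)_{(j)}$. Let $X$ and $Y$ be random variables with the generating functions $f_i$ and $(\cP_\eta)_1=\frac1n\sum_jf_j$.
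\begin{enumerate}
\item We show that the laws of $Y$ are tight. For $r=1$, equation \eqref{Key} reads
\begin{equation}\label{OneVariable}
\big(1-a_i(z-1)\big)f_i+\frac{z(z-1)}{kn}f_i'=\frac1n\Big(z\sum_{j<i}f_j+\sum_{j\ge i}f_j\Big).
\end{equation}
The right hand side is the generating function of a variable $Y'$ which can be realized with $|Y'-Y|\le1$. Summing the coefficients of $z^m$ over $m\le x$, we obtain
$$\PP(Y'\le x)=\PP(X\le x)+\Big(a_i-\frac x{kn}\Big)\PP(X=x)\qquad(x\in\Z).$$
The law of $X$ converges to a probability measure. Choosing for $x$ an atom of this measure, we see that $a_i$ is bounded. Choosing $|x|$ large, we then see that the laws of $Y'$, and hence those of $Y$, are tight.

\item This step follows \cite{OO98}. The polynomial $P_\kappa$ is an eigenfunction of
$$\sum_j(z_j\partial_j)^2+k\sum_{j<l}\frac{z_j+z_l}{z_j-z_l}(z_j\partial_j-z_l\partial_l)$$
with eigenvalue $\sum_j\kappa_j^2+k\sum_{j<l}(\kappa_j-\kappa_l)$, and it is homogeneous of degree $\sum_j\kappa_j$. Evaluation at $\one$ shows that $V=\E Y^2$ satisfies
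$$n(1+kn)V=\sum_j\eta_j^2+k\sum_{j<l}|\eta_j-\eta_l|+k\Big(\sum_j\eta_j\Big)^2.$$
Consequently $c_1(\overline\eta)^2\le CV$, $\sum_j\eta_j^2\le Cn^2V$ and
$$|\eta|\le\Big|\sum_j\eta_j\Big|+\frac2n\sum_{j<l}|\eta_j-\eta_l|\le Cn(1+V).$$
The entries of $\overline\eta$ are the numbers $\kappa_j-k(j-1)$ in some order. For $2\le m\le4$ this gives
$$|c_m(\overline\eta)|\le Cn^{-m}\sum_j\big(|\eta_j|^m+n^{m-1}|\eta_j|\big)\le C(1+V)^{m/2}.$$
By Proposition \ref{Binomial} we conclude that $\E Y^4\le C(1+V)^2$. If $V\to\infty$ along a subsequence, then the Paley--Zygmund inequality bounds $\PP(Y^2\ge V/2)$ away from $0$, which contradicts (i). Hence $V$ is bounded and $|\eta|=O(n)$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{Main}
For arbitrary sequences $\eta=\eta(n)\in\Z^n$ and $I=I(n)\in\Omega$, the following statements are equivalent:
\begin{enumerate}
\item The functions $(\cE_\eta)_I$ converge uniformly on $\T^r$.
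\item $|\eta|=O(n)$, and the limits $c_{m,s}=\lim c_m(\overline\eta;i_s)$ exist for all $m\ge1$ and $1\le s\le r$.
\end{enumerate}
In this case the limit is $\psi_1(z_1)\cdots\psi_r(z_r)$, where $\psi_s$ is holomorphic in a neighborhood of $\T$ and
$$\psi_s(1+u)=\exp\Big(\sum_{m\ge1}\frac{c_{m,s}}mu^m\Big)\quad\text{for small }u.$$
\end{theorem}

\begin{proof}
By Lemma \ref{Tight} we may assume that $|\eta|=O(n)$. Then the $a_j$ are uniformly bounded, and the mean value theorem gives $|c_m(\overline\eta)|\le C^m$ with $C$ independent of $m$ and $n$. By Proposition \ref{Binomial} and Theorem \ref{Comparison}, each moment of the measures attached to $(\cE_\eta)_I$ is bounded.

(i) $\Rightarrow$ (ii): Weak convergence and bounded moments of all orders imply convergence of the moments. Now Theorem \ref{Taylor} applies.

(ii) $\Rightarrow$ (i): By Theorem \ref{Taylor} the moments converge. Their exponential generating series is \eqref{LimitSeries} with $u_s=e^{x_s}-1$. It converges near $0$ because $|c_{m,s}|\le C^m$ for a suitable $C$. So the limiting moment problem is determinate, and the measures converge weakly to a product measure with a finite exponential moment.
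\end{proof}

Next we compute the factors $\psi_s$. For a position $i$ and $l\in\Z$ put
$$b_l^{(i)}=\frac1n\Big(\#\{j\mid\eta_j\ge l\}+\#\{j<i\mid\eta_j=l-1\}\Big).$$
Then \eqref{bar} takes the form
\begin{equation}\label{ab}
a_i=\frac{\eta_i}{kn}-b^{(i)}_{\eta_i+1}.
\end{equation}
Every sequence with $|\eta|=O(n)$ has a subsequence as in the following proposition, which therefore describes all limits.

\begin{proposition}\label{Explicit}
Let $\eta$ be a Vershik--Kerov sequence and $i=i(n)$ a sequence of positions. Assume that the limits $b'_l=\lim b_l^{(i)}$ exist, and that one of the following holds:
\begin{enumerate}
\item $\eta_i=l$ is constant. Then put $\mathsf a=-b'_{l+1}$.
\item $\eta_i\to\infty$ and $\eta_i/n\to\alpha$. Then put $\mathsf a=\alpha/k$.
\item $\eta_i\to-\infty$ and $\eta_i/n\to-\alpha$. Then put $\mathsf a=-1-\alpha/k$.
\end{enumerate}
Then $b_l\le b'_l\le b_{l-1}$ for all $l$, and uniformly on $\T$
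$$(\cE_\eta)_{(i)}(z)\longrightarrow\frac{H(z)B_{b'}(z)}{1-\mathsf a(z-1)}.$$
In case {\rm(i)} the denominator cancels a factor of $B_{b'}$.
\end{proposition}

\begin{proof}
The interlacing is immediate from the definition. At most $|\eta|/L$ entries of $\eta$ have absolute value $L$ or more, so \eqref{ab} gives $a_i\to\mathsf a$ in all three cases.

Fix $l$ and list the indices $j<i$ with $\eta_j=l$ in increasing order. By \eqref{ab} the numbers $-a_j$ then form an arithmetic progression with difference $1/n$, whose ends tend to $b_{l+1}$ and $b'_{l+1}$. For small complex $u$ we obtain a Riemann sum:
$$\frac1n\sum_{j<i,\,\eta_j=l}\frac u{1-a_ju}\longrightarrow\int_{b_{l+1}}^{b'_{l+1}}\frac{u\,dt}{1+tu}=\log\frac{1+b'_{l+1}u}{1+b_{l+1}u}.$$
The indices with $|\eta_j|>L$ contribute $O(1/L)$ uniformly in $n$. Hence
$$R_i(u)\longrightarrow\frac1{1-\mathsf au}\cdot\frac{B_{b'}(1+u)}{B_b(1+u)}$$
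uniformly near $0$. The moments of $(\cP_\eta)_1$ are bounded, so by Theorem \ref{OO} its Taylor coefficients converge to those of $HB_b$. Theorems \ref{Comparison}, \ref{Taylor} and \ref{Main} now give uniform convergence on $\T$ and identify the limit near $z=1$. Both sides are holomorphic in a neighborhood of $\T$, so they agree there.
\end{proof}

The direct analogue of Theorem \ref{OO} concerns the positions $1,\ldots,r$. We call a sequence $\eta$ \emph{regular} if $\cE_\eta(z_1,\ldots,z_r,1,\ldots,1)$ converges uniformly on $\T^r$ for every $r$.

\begin{corollary}\label{Fixed}
\
\begin{enumerate}
\item A sequence $\eta$ is regular if and only if $|\eta|=O(n)$ and $c_m(\overline\eta)+a_i^m$ converges for all fixed $m,i\ge1$.
\item The limits of regular sequences are precisely the functions
$$\prod_{i\ge1}\frac{\phi(z_i)}{1-\mathsf a_i(z_i-1)}.$$
Here $\phi=HB_b$ is a limit from Theorem \ref{OO}, and each $\mathsf a_i$ is one of the numbers $0$, $-1$, $-b_l$, $\alpha_j^+/k$ or $-1-\alpha^-_j/k$, where each non-zero $\alpha_j^\pm$ is used for at most one $i$.
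\item If a regular sequence has a limit which is not symmetric, then it is a Vershik--Kerov sequence and every $a_i$ converges.
\end{enumerate}
\end{corollary}

\begin{proof}
\
\begin{enumerate}
\item For fixed $i$ the last term of \eqref{cmi} tends to $0$. Apply Theorem \ref{Main}.
\item Pass to a subsequence to which Proposition \ref{Explicit} applies for every fixed $i$. Here $b'=b$. An entry with $\eta_i/n\to\pm\alpha\ne0$ accounts for one of the parameters $\alpha^\pm_j$, and different positions account for different ones. So the limit has the stated form.

Conversely, take a Vershik--Kerov sequence with limit $\phi$ and fix $r$. For $i\le r$, move the $j$-th largest or the $j$-th smallest entry to position $i$ if $\mathsf a_i$ is given by a non-zero $\alpha_j^+$ or $\alpha_j^-$, respectively. In the other cases move an entry of size $O(1)$ to position $i$, and replace it by $\lfloor\sqrt n\rfloor$, $-\lfloor\sqrt n\rfloor$ or $l-1$, according as $\mathsf a_i$ is $0$, $-1$ or $-b_l$. This does not change the Vershik--Kerov parameters, and it gives $a_i\to\mathsf a_i$ for $i\le r$. Now let $r$ tend to infinity slowly enough.
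\item If the factors at the positions $i$ and $j$ differ, then $a_i^m-a_j^m$ converges for all $m$, and the limit for $m=1$ is not $0$. Using $m=1,2$ we see that $a_i$ converges. Hence all $c_m(\overline\eta)$ converge, and so do all $a_l$ with fixed $l$. By Proposition \ref{Binomial} and the moment argument from Theorem \ref{Main}, the symmetric polynomials converge. Theorem \ref{OO} finishes the proof.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The assumption in Corollary \ref{Fixed} (iii) cannot be dropped. If $\eta=(0,\ldots,0,1,\ldots,1)$ has $p\le n/2$ ones, then $\cE_\eta=z_{n-p+1}\cdots z_n$. This sequence is regular with limit $1$, whether or not $p/n$ converges.

The dependence on the position is visible for $\eta=(0,1,0,1,\ldots)$. Here $\phi(z)=(1+z)/2$. If $i/n\to t$, then $b_1'=(1+t)/2$ and $b_2'=t/2$. So the limit is $1+\frac t2(z-1)$ along odd positions and $1+\frac{1+t}2(z-1)$ along even positions.
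\end{remark}

\section{The limit transition from $\mathrm{BC}_n$ to $\mathrm A_{2n-1}$}
Consider the root system $\mathrm{BC}_n$ with the positive roots $e_i$, $2e_i$ and $e_j\pm e_i$ for $i<j$. We fix multiplicities $k_1,k_2\ge0$ on $e_i$ and $2e_i$, and the multiplicity $k$ on $e_j\pm e_i$. In the variables $z_i=e^{x_i}$, let $\cG^{\mathrm{BC}}(\lambda,\cdot)$ be Opdam's kernel for the operators
$$D_\xi=\partial_\xi+\sum_{\alpha>0}k_\alpha\langle\alpha,\xi\rangle\frac{1-s_\alpha}{1-e^{-\alpha}}-\langle\rho,\xi\rangle,\qquad\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha,$$
and let $\cF^{\mathrm{BC}}$ be its average over the Weyl group. For $\eta\in\Z^n$, the normalized non-symmetric Heckman--Opdam polynomial is $\cE_\eta^{\mathrm{BC}}=\cG^{\mathrm{BC}}(\widetilde\eta,\cdot)$ with
\begin{equation}\label{tilde}
\widetilde\eta=\eta+\frac12\sum_{\alpha>0}k_\alpha\,\epsilon(\langle\alpha,\eta\rangle)\,\alpha,
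\end{equation}
where $\epsilon(t)=1$ for $t>0$ and $\epsilon(t)=-1$ for $t\le0$, see \cite{O95}. Its coefficients are non-negative by Sahi \cite{S00}. We associate with $\eta$ the vector
$$\widehat\eta=(-\eta_n,\ldots,-\eta_1,\eta_1,\ldots,\eta_n)\in\Z^{2n}.$$

In this notation the result of \cite[Theorem 1.4]{OO06} reads as follows. The symmetric polynomials $\cF^{\mathrm{BC}}_r(\widetilde\eta,\cdot)$ converge uniformly on $\T^r$ for all $r$ if and only if $\widehat\eta$ is a Vershik--Kerov sequence. Their limit is then the one which Theorem \ref{OO} attaches to $\widehat\eta$. The convergence is obtained there by proving the convergence of the Taylor coefficients, and we use this as well. As before, $n$ may run through any infinite set.

\begin{theorem}\label{BC}
Let $\eta=\eta(n)\in\Z^n$ and $I=I(n)\in\Omega$, and put $n+I=(n+i_1,\ldots,n+i_r)$.
\begin{enumerate}
\item If $|\eta|=O(n)$, then $(\cE^{\mathrm{BC}}_\eta)_I-(\cE_{\widehat\eta})_{n+I}\to0$ uniformly on $\T^r$.
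\item The functions $(\cE^{\mathrm{BC}}_\eta)_I$ converge uniformly on $\T^r$ if and only if the functions $(\cE_{\widehat\eta})_{n+I}$ do.
\end{enumerate}
In particular, all limits in type $\mathrm{BC}$ are given by Theorem \ref{Main} and Proposition \ref{Explicit}.
\end{theorem}

\begin{proof}
We use the $N=2n$ ordered sites $-n<\dots<-1<1<\dots<n$, and put $e_{-i}=-e_i$, $z_{-i}=z_i^{-1}$ and $\lambda_{-i}=-\lambda_i$. For $q\ne\pm p$ the root $e_p-e_q$ is positive if and only if $q<p$. Its reflection $s_{pq}$ exchanges $z_p$ and $z_q$. Hence
\begin{equation}\label{DBC}
\begin{split}
D_{e_p}&=z_p\partial_{z_p}+k\sum_{q<p,\,q\ne-p}\frac{z_p}{z_p-z_q}(1-s_{pq})+k\sum_{q>p,\,q\ne-p}\frac{z_q}{z_p-z_q}(1-s_{pq})\\
&\quad-k\#\{q\mid q<p\}+kn+\frac{w_p(z_p)}{z_p-1}(1-s_{e_p})+\theta_p,
\end{split}
\end{equation}
where the constants $\theta_p$ are bounded, and
$$w_p(z)=k_1z+\frac{2k_2z^2}{z+1}\quad(p>0),\qquad w_p(z)=k_1+\frac{2k_2}{z+1}\quad(p<0).$$
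\begin{enumerate}
\item Let $\lambda=\widetilde\eta$ and $a_p=(\lambda_p-kn)/(kN)$. Consider all $r$-tuples of sites with distinct absolute values. The average of the restrictions of $\cG^{\mathrm{BC}}$ to these tuples is $\cF_r^{\mathrm{BC}}$. Restricting \eqref{DBC} to such a tuple gives \eqref{Key} with $N$ in place of $n$, where the sums omit the at most $2r$ sites $\pm i_t$. The operator $L$ now also contains $O(r)$ terms which come from the omitted sites and from the last two terms of \eqref{DBC}. Each of them is a bounded multiple of $u_s$, or $u_s$ times a divided difference and a function holomorphic at $\one$. They do not lower degrees, and for fixed $d$ their norms on $\cA$ are bounded independently of $n$. So steps (ii) and (iii) in the proof of Theorem \ref{Comparison} apply, with $Z=\{\pm i_t\mid t\ne s\}$. They give, for fixed $d$,
$$\cG_I^{\mathrm{BC}}=\cF_r^{\mathrm{BC}}\prod_{s=1}^rR_{i_s}(u_s)+O\big(\nrm{\cF_r^{\mathrm{BC}}}/n\big),$$
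where the sum in \eqref{R} runs over all sites preceding $i_s$.

By \eqref{tilde} and \eqref{bar}, the numbers $a_p$ differ by $O(1/n)$ from the numbers \eqref{cm} which belong to $\widehat\eta$ in type $\mathrm A_{2n-1}$. Every subsequence has a further subsequence along which $\widehat\eta$ is a Vershik--Kerov sequence and $(\cE_{\widehat\eta})_{n+I}$ converges. Along it, the Taylor coefficients of $\cF_r^{\mathrm{BC}}$ and of $(\cP_{\widehat\eta})_r$ have the same limits. By the last display and Theorem \ref{Comparison}, so do those of $(\cE_\eta^{\mathrm{BC}})_I$ and $(\cE_{\widehat\eta})_{n+I}$. The limiting moment problem is determinate, as in Theorem \ref{Main}. Thus both sequences converge uniformly to the same function along the subsequence, which proves (i).

\item By (i) and Lemma \ref{Tight}, it remains to show that convergence of $f_i=(\cE_\eta^{\mathrm{BC}})_{(i)}$ implies $|\eta|=O(n)$. Put $f_{-j}(z)=f_j(z^{-1})$. By \eqref{DBC}, the identity \eqref{OneVariable} holds for the $N$ sites, up to $1/N$ times a Laurent polynomial with uniformly bounded coefficients. Here we use that $(z^m-z^{-m})/(z+1)$ has coefficients in $\{0,\pm1\}$. With $X$ and $Y'$ as in Lemma \ref{Tight}, we obtain for fixed integers $x<y$
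$$\PP(x<Y'\le y)=\PP(x<X\le y)+a_i\big(\PP(X=y)-\PP(X=x)\big)+O(1/n).$$
The limit law of $X$ is not constant on $\Z$, so $a_i$ is bounded. Letting $x\to-\infty$ and $y\to\infty$ shows that the laws attached to $\cF_1^{\mathrm{BC}}$ are tight. They are the marginals of the laws attached to $\cF_r^{\mathrm{BC}}$. Hence every subsequence has a further subsequence along which $\cF_r^{\mathrm{BC}}$ converges for all $r$. By \cite{OO06}, $\widehat\eta$ is a Vershik--Kerov sequence along it. Therefore $|\eta|=O(n)$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
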